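\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[small]{caption}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em,itemsep=0.25em,topsep=0.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Like}{\mathsf{Like}}
\newcommand{\Envy}{\mathsf{Envy}}
\newcommand{\Drift}{\mathsf{Drift}}
\newcommand{\cost}{\mathsf{cost}}

\title{\bf Online Envy-Freeness up to Polylogarithmically Many Goods}
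\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online allocation of indivisible goods to $n$ agents with additive valuations,
when an oblivious adversary chooses the sequence of goods. For values in $[0,1]$ and long
sequences, the best known bounds on envy come from multicolor discrepancy and grow at least
like $\sqrt n$, a rate that multicolor discrepancy cannot beat. We prove that some randomized
online algorithm has maximum envy $O(\log^3n\cdot\log(n/\delta))$ with probability $1-\delta$,
however many goods arrive. For unrestricted values, we obtain \emph{exact} envy-freeness up to
$k$ goods (EF$k$) with $k=O(\log^3(nR)\log(nR/\delta))$, where $R$ is the largest number of
binary orders of magnitude among one agent's values. The algorithm knows neither $R$ nor the
number of goods. Conversely, every randomized online algorithm needs $k=\Omega(\log(n/\delta))$
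to obtain \emph{any} positive approximation to EF$k$, already on inputs with $O(nk)$ goods. This
determines the order of $k$ for every fixed approximation factor below one, and answers a
question of Cohen, Teh, and Wooldridge. Our algorithms come from a minimax argument, and we do
not claim that they are computationally efficient.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a food bank that passes each donation on to one of several hundred charities as soon
as it is delivered \citep{aleksandrov2015}. The charities have different needs, and each can see
what the others have received. A charity that prefers another's supplies to her own has a
reasonable complaint, and the food bank would like every such complaint to be small. If all
donations were known at the outset, it could ensure that deleting one good from the envied
bundle answers any complaint \citep{lipton2004}. Without this knowledge it must settle for
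\emph{envy-freeness up to $k$ goods} (EF$k$), in which $k$ goods may be deleted, or for a bound
on \emph{additive envy}, the amount by which an agent prefers another bundle to her own.

An adversary who reacts to the allocation can force additive envy to grow polynomially with the
number $m$ of goods \citep{benade2024}. An \emph{oblivious} adversary commits to the sequence
beforehand, and against it there are two known approaches. The first allocates goods
independently at random. \citet{cohen2026} show that this gives a $(1-\eps)$-approximation to
EF$k$ with probability $1-\delta$ for $k=O(\eps^{-1}\log(n/\delta))$, and they ask whether an
algorithm with memory needs fewer removals. The factor $1-\eps$ conceals additive envy of order
$\sqrt{m/n}$. The second approach uses online discrepancy minimization to make all bundles
nearly equal in the eyes of all agents \citep{alweiss2021,kulkarni2024,halpern2025}. It has no
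multiplicative loss, but its bounds contain a factor $\sqrt n$. This factor is unavoidable for
any method that equalizes the bundles, even offline \citep{manurangsi2025}.

Thus one approach handles many agents and the other handles many goods. We ask whether an
algorithm can handle both:
\begin{quote}
\emph{How little envy can an online algorithm guarantee when both the number of agents and the
number of goods are large?}
\end{quote}

\subsection{Our Results}
\label{subsec:results}

We show that polylogarithmically many goods suffice to eliminate envy, and that logarithmically
many are necessary. Table~\ref{tab:results} compares these bounds with earlier ones.

\paragraph{Additive envy (Section~\ref{sec:envy}).}
For values in $[0,1]$, one online algorithm has maximum envy $O(\log^3n\cdot\log(n/\delta))$
with probability $1-\delta$, for every $\delta$ and every $m$ (Theorem~\ref{thm:envy}). This
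improves the dependence on $n$ exponentially. It also shows that, as a function of $n$, online
envy minimization is much easier than multicolor discrepancy. The algorithm makes small trades
that exploit disagreements among the agents. We prove that the gains from these trades pay for
the part of the rounding error that cannot be balanced cheaply.

\paragraph{Exact EF$k$ (Section~\ref{sec:efk}).}
For arbitrary nonnegative values, we obtain exact EF$k$ with
$k=O(\log^3(nR)\log(nR/\delta))$, where $R$ is the largest number of binary orders of magnitude
among one agent's values (Theorem~\ref{thm:efk}). For constant $\delta$, this is $O(\log^4n)$ if
the values are integers with $\mathrm{poly}(n)$ bits, whatever the number of goods. It is also
$O(\log^4n)$ if there are $\mathrm{poly}(n)$ goods, whatever their values. A variant maintains
EF$k$ after every arrival $t$, with $k=O(\log^4(nt/\delta))$ (Corollary~\ref{cor:prefixes}).

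\paragraph{A lower bound for every algorithm (Section~\ref{sec:lower}).}
For every $\alpha>0$ and every algorithm, some input with $O(nk)$ goods limits the probability
of an $\alpha$-approximation to EF$k$ to $\exp(-\lfloor n/2\rfloor2^{-4k-5})$
(Theorem~\ref{thm:lower}). Hence, for every fixed $\alpha\in(0,1)$, the optimal number of
removals is $\Theta(\log(n/\delta))$, and memory does not reduce it. For exact EF$k$ with
constant $\delta$ and $R\le n^2$, the optimal number lies between $\Omega(\log n)$ and
$O(\log^4n)$.

Our upper bounds are existence results, proved by minimax and compactness arguments. They show
what can be achieved without knowledge of the future, but give no bound on running time.

\subsection{Related Work}
\label{subsec:related}

\paragraph{Randomized online fair division.}
Our starting point is the work of \citet{cohen2026}. They prove their EF$k$ guarantee for the
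$\Like$ rule of \citet{aleksandrov2015}, together with a matching lower bound for that rule. For
arbitrary algorithms, they bound the probability of approximate EF1 by $e^{-\Omega(n)}$.
Theorem~\ref{thm:lower} extends this bound to every $k$, although it uses many distinct values
where their construction uses four. For proportionality up to one good, \citet{neoh2026} rule
out any positive approximation against an adaptive adversary. Against an oblivious adversary,
the current version of \citet{chen2026} obtains a constant factor together with ex-ante
envy-freeness.

\paragraph{Envy and discrepancy.}
Building on \citet{alweiss2021} and \citet{kulkarni2024}, \citet{halpern2025} obtain envy
$O(\sqrt{\log m})$ with probability $1-1/\mathrm{poly}(m)$ for fixed $n$, and prove a nearly
matching lower bound. In that regime their bound is better than ours. They note that their
reduction loses a factor $\sqrt n$, and \citet{dang2026} state the bound
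$O(\sqrt n\log(nm/\delta))$ for an efficient algorithm. Subgaussian discrepancy bounds at a
single time already avoid any dependence on $m$, so the new feature of Theorem~\ref{thm:envy} is
its dependence on $n$. Offline, under a privacy constraint, \citet{dupre2026} also obtains
polylogarithmic bounds for ordinary envy-freeness, when values lie in a known finite set.

\paragraph{Techniques.}
For goods drawn independently from a known distribution, \citet{benade2024} give dissimilar
agents a strict preference for their own fractional bundles, and balance the bundles of similar
agents directly. We use a quantitative form of this idea for arbitrary sequences. Passing to a
Bayesian problem and charging losses to the entropy of a posterior is a method from online
learning \citep{russo2016,bubeck2015}. Our rounding is bit by bit, as in \citet{lovasz1986} and
\citet{halpern2025}. Its cost is a variant of the factorization norm \citep{matousek2020}, and we
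bound it by a Haar-type decomposition, a tool used in online discrepancy by \citet{bansal2020}.
Our passage from additive envy to EF$k$ is an online version of the separation of large and
small goods in \citet{manurangsi2022}. The lower bound uses the binary search that makes
thresholds hard to learn online \citep{littlestone1988}.

\section{Preliminaries}
\label{sec:preliminaries}

Write $[n]=\{1,\dots,n\}$. There are $n\ge2$ agents with nonnegative additive valuations $v_i$.
An input is a sequence of goods $g_1,\dots,g_m$ chosen independently of the algorithm's
randomness. The algorithm sees all values of $g_t$ and must then give it permanently to one
agent before seeing $g_{t+1}$. It is \emph{fully online} if it has no advance information about
the input except $n$. We write $A_j$ for the final bundle of agent $j$ and $X_{jt}$ for the
indicator that $g_t\in A_j$. Hidden constants are absolute unless stated otherwise.

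\paragraph{Envy and scales.}
The \emph{maximum envy} is $\max_{i\ne j}(v_i(A_j)-v_i(A_i))$. An allocation is
\emph{$\alpha$-EF$k$} if, for all $i\ne j$, some set $H$ of at most $k$ goods satisfies
$v_i(A_i)\ge\alpha v_i(A_j\setminus H)$. For $\alpha=1$ we call it EF$k$. The \emph{scale} of a
number $x>0$ is the power of two $z$ with $x\in(z/2,z]$. An input \emph{has $R$ scales} if
$R\ge1$ is the least integer such that each agent's positive values have at most $R$ distinct
scales. Thus $R\le m$, and $R\le b+1$ for $b$-bit integer values.

\paragraph{Online vector balancing.}
Our upper bounds use one external theorem.

\begin{theorem}[{\citealp[Theorem~1]{kulkarni2024}}]
\label{thm:krr}
There is an online algorithm that assigns random signs $\sigma_1,\sigma_2,\dots$ to any fixed
sequence of vectors $q_1,q_2,\dots\in\mathbb R^d$ of Euclidean norm at most one, so that every
prefix sum $W=\sum_{r\le t}\sigma_rq_r$ satisfies $\E\exp(\langle a,W\rangle^2/100)\le2$ for all
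unit vectors $a$.
\end{theorem}

Multiplying all signs by one independent fair sign makes $W$ symmetric. By the standard
equivalence of subgaussian conditions, there is then an absolute constant $C_0\ge1$ with
\begin{equation}
 \E\exp\langle a,W\rangle\le\exp(C_0\|a\|^2/4)\quad\text{for all }a\in\mathbb R^d.
 \label{eq:subgaussian}
\end{equation}

\begin{table}[t]
\caption{Guarantees holding with probability $1-\delta$ against an oblivious adversary. In the
last row, $\alpha\in(0,1)$ is fixed and $\delta\le1/2$.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Quantity & Earlier work & This paper\\
\midrule
Envy, values in $[0,1]$ & $\sqrt n$ times logarithmic factors \citep{halpern2025,dang2026}
& $O(\log^3n\cdot\log(n/\delta))$ (Theorem~\ref{thm:envy})\\
$k$ for exact EF$k$ & $k=1$ is impossible \citep{chen2026,cohen2026}
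& $O(\log^3(nR)\log(nR/\delta))$ (Theorem~\ref{thm:efk})\\
$k$ for $\alpha$-EF$k$ & $O(\log(n/\delta))$ for $\Like$ \citep{cohen2026}
& $\Omega(\log(n/\delta))$ for every algorithm (Corollary~\ref{cor:tight})\\
\bottomrule
\end{tabularx}
\end{table}

\section{Polylogarithmic Envy via Trading and Balancing}
\label{sec:envy}

\begin{theorem}
\label{thm:envy}
There is a randomized fully online algorithm such that, for every $\delta\in(0,1)$ and every
input with values in $[0,1]$, the maximum envy is $O(\log^3n\cdot\log(n/\delta))$ with
probability at least $1-\delta$.
\end{theorem}

We prove a stronger statement, needed in Section~\ref{sec:efk}, in which each agent may start a
new account of her envy at times of her choice. A \emph{labeled input} reveals with good $g_t$ a
value $u_{it}\in[0,1]$ and a label $s_{it}\in[R]$ for each agent $i$, where $s_{it}$ is
nondecreasing in $t$. A \emph{test} is a triple $\tau=(i,j,s)$ with $i\ne j$ and $s\in[R]$. It
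is \emph{active} at time $t$ if $s_{it}=s$. Define
\[
 y^\tau_t=u_{it}\one\{s_{it}=s\}
 \qquad\text{and}\qquad
 \Envy_\tau=\sum_ty^\tau_t(X_{jt}-X_{it}).
\]

\begin{theorem}
\label{thm:labeled}
There is an absolute constant $\lambda_0>0$ with the following property. For all $n$ and $R$,
there are $\Lambda=O(\log^3(nR))$ and a randomized online algorithm, not given $m$, such that on
every labeled input:
\begin{enumerate}
\item $\E\exp(\Envy_\tau/\Lambda)\le2$ for every test $\tau$;
\item $\E\exp(\lambda_0\sum_tb_tX_{jt})\le\exp\bigl(\frac{\lambda_0}n\sum_t(b_t+|b_t|/50)\bigr)$
for every agent $j$ and every $b\in[-1,1]^m$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:envy} follows from (i) with $R=1$, Markov's inequality, and a union bound over
pairs of agents. Property (ii) says that each agent receives about a $1/n$ fraction of any fixed
large set of goods.

\subsection{Fractional plans and their rounding}

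For now, fix a finite set $\calI$ of labeled inputs of a common length $T$. A \emph{plan}
assigns two objects to each prefix $g_1,\dots,g_t$ of an input in $\calI$. The first is a
probability vector $(x_{jt})_{j\in[n]}$ with $|x_{jt}-1/n|<1/(100n)$. The second is a
\emph{feature vector} $\varphi_{jt}$ of norm at most one for each agent $j$, in a
finite-dimensional Euclidean space chosen by the plan. The features list the quantities that the
rounding should preserve in bundle $j$. On a given input, the \emph{drift} of $\tau=(i,j,s)$ is
$\Drift_\tau=\sum_ty^\tau_t(x_{jt}-x_{it})$, and the \emph{rounding cost} of $y\in[0,1]^T$ in
bundle $j$ is
\[
 \Gamma_j(y)=\min\Bigl\{\|a\|^2+\frac1n\sum_tb_t^2\ :\
 y_t=\langle a,\varphi_{jt}\rangle+b_t\text{ and }|b_t|\le4\text{ for all }t\Bigr\}.
\]
The features must be chosen online, but $a$ and $b$ may depend on the whole input. The next
lemma, proved in Appendix~\ref{app:rounding}, shows that $\Gamma_j(y)$ acts as the variance of
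the rounding error.

\begin{lemma}
\label{lem:rounding}
Every plan whose entries $x_{jt}$ are dyadic rationals can be rounded online so that, for every
input in $\calI$, agent $j$, vector $a$, and sequence $b$ with $|b_t|\le1/(4C_0)$,
\[
 \E\exp\Bigl(\sum_t(\langle a,\varphi_{jt}\rangle+b_t)(X_{jt}-x_{jt})\Bigr)
 \le\exp\Bigl(C_0\|a\|^2+4C_0\sum_tx_{jt}b_t^2\Bigr).
\]
\end{lemma}

For $R=1$, the discrepancy approach corresponds to $x_{jt}=1/n$ and
$\varphi_{jt}=(u_{it})_i/\sqrt n$. This plan has no drift and rounding cost at most $n$. We
instead look for a plan in which a large rounding cost always comes with a negative drift.

\subsection{Paying for the rounding by trades}

By the minimax theorem, it suffices to find such a plan when the input and a hidden test are
drawn from a known distribution. This is the main step of the proof.

\begin{proposition}
\label{prop:bayes}
For every joint distribution of an input in $\calI$ and a test $\tau^*=(i^*,j^*,s^*)$, there are
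a plan and a number $G\ge0$ such that
\[
 \E[\Drift_{\tau^*}]=-\frac G{400}
 \quad\text{and}\quad
 \E\bigl[\Gamma_{i^*}(y^{\tau^*})+\Gamma_{j^*}(y^{\tau^*})\bigr]
 =O\bigl(G\log^3(nR)+\log^5(nR)\bigr).
\]
\end{proposition}

We define the fractional allocation here and outline the rest. For a matrix
$w=(w_{ij})_{i\ne j}$ of nonnegative weights and a vector $u$, define the \emph{imbalance}
$D(w,u)\in\mathbb R^n$ by
\[
 D(w,u)_j=u_j\sum_{l\ne j}w_{jl}-\sum_{i\ne j}w_{ij}u_i.
\]
This is the net outflow at $j$ when $w_{ij}u_i$ units flow from $i$ to $j$, so its entries sum to
zero. Let $\mu_\tau(t)$ be the probability that $\tau^*=\tau$ given the first $t$ goods, and set
\[
 w_{ij}(t)=\mu_{(i,j,s_{it})}(t),\qquad D_t=D\bigl(w(t),(u_{it})_i\bigr),\qquad
 G=\frac1n\,\E\sum_t\|D_t\|_1.
\]
Let $\sigma_{jt}$ be the sign of the $j$th entry of $D_t$, let $\bar\sigma_t$ be the average of
these signs, and choose
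\begin{equation}
 x_{jt}=\frac1n\Bigl(1+\frac{\sigma_{jt}-\bar\sigma_t}{400}\Bigr).
 \label{eq:trade}
\end{equation}
Conditioning on the first $t$ goods gives
\begin{equation}
 \E[\Drift_{\tau^*}]=\E\sum_t\sum_{i\ne j}w_{ij}(t)u_{it}(x_{jt}-x_{it})
 =-\E\sum_t\langle D_t,(x_{jt})_j\rangle=-\frac G{400}.
 \label{eq:drift}
\end{equation}

\begin{proof}[Proof sketch of Proposition~\ref{prop:bayes}]
A good yields no gain in \eqref{eq:drift} only if its value vector is stationary for the Markov
chain with transition rates $w(t)$. Suppose that $w(t)$ were a fixed positive matrix with
stationary vector $c$. Goods with small imbalance would then satisfy
$u_{it}\approx(c_i/c_j)u_{jt}$ for the likely pairs $(i,j)$. Preserving $j$'s own value for her
bundle would therefore preserve its value for every agent likely to examine it.

The posterior does change, but it is a martingale whose entropy is at most $\ln(n^2R)$. We can
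thus cut time into an expected $O(2^l\log(nR))$ blocks in each of which it moves by at most
$2^{-l}$ in squared Hellinger distance. We do so for $O(\log(nR))$ nested levels $l$, and give
each block its own features. The ratios $c_i/c_j$ of a block differ little from those of its
parent. The remaining prediction errors are either at most $1/\sqrt n$, and can be balanced for
all agents at once, or are paid for by the imbalance. The main difficulty is that different
agents may value very different numbers of goods in a block. Lemma~\ref{lem:ratio} handles this
by merging many goods into one. The full proof is in
Appendices~\ref{app:ratio}--\ref{app:bayes}.
\end{proof}

The blocks measure information about the hidden test instead of elapsed time, which is why $T$
does not appear in the bound. Appendix~\ref{app:labeled} combines
Proposition~\ref{prop:bayes} with Lemma~\ref{lem:rounding} to prove Theorem~\ref{thm:labeled}.

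\section{Exact Envy-Freeness up to \texorpdfstring{$k$}{k} Goods}
\label{sec:efk}

Small additive envy does not imply EF$k$, because the envied bundle may consist of goods that
are far less valuable than the envious agent's best good. Labels let each agent measure envy in
a unit that grows during the run.

\begin{theorem}
\label{thm:efk}
For every $\delta\in(0,1)$, there is a randomized fully online algorithm that, on every input
with $R$ scales, returns an EF$k$ allocation with probability at least $1-\delta$, where
$k=O(\log^3(nR)\log(nR/\delta))$. The algorithm is not given $R$.
\end{theorem}

\begin{proof}[Proof sketch]
Each agent truncates her values at the scale of her $\Theta(nk)$th largest value so far, and
takes a new label whenever this threshold rises. The thresholds are distinct powers of two, so
Theorem~\ref{thm:labeled}(i) bounds her truncated envy in units of her final threshold. By (ii),
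every bundle contains $\Theta(k)$ of her $\Theta(nk)$ best goods. Removing them outweighs both
the truncated envy and the effect of having used lower thresholds earlier. Restarting whenever
the number of scales is squared removes the need to know $R$. The details are in
Appendix~\ref{app:efk}.
\end{proof}

\begin{corollary}
\label{cor:prefixes}
For every $\delta\in(0,1)$, there is a randomized fully online algorithm such that, on every
input, with probability at least $1-\delta$, the allocation of the first $t$ goods is EF$k_t$
for all $t$ simultaneously, where $k_t=O(\log^3(nt)\log(nt/\delta))$.
\end{corollary}

\section{A Lower Bound for Every Algorithm}
\label{sec:lower}

We now show that logarithmically many removals are needed even for an arbitrarily weak
approximation.

\begin{theorem}
\label{thm:lower}
For all $n\ge2$, $k\ge1$, and $\alpha\in(0,1]$, and every randomized online algorithm, there is
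an input with $2(n+1)k+1$ goods and values in $(0,1]$ on which the allocation is $\alpha$-EF$k$
with probability at most $\exp(-\lfloor n/2\rfloor2^{-4k-5})$. The algorithm may know the number
of goods.
\end{theorem}

In the construction, a hidden fair bit decides whether each good is \emph{important} to each
agent. All goods after an important good are worth far less than it, and all goods after an
unimportant good are worth far more. The algorithm therefore learns the bit only after
allocating the good. If another bundle collects $k+1$ goods that are important to an agent
before she receives one, no later good can compensate her. This happens within each of
$\lfloor n/2\rfloor$ disjoint pairs of agents on independent events of probability $2^{-4k-5}$
(Appendix~\ref{app:lower}).

\begin{corollary}
\label{cor:tight}
Fix $\alpha\in(0,1)$. For $\delta\in(0,1/2]$, the least $k\ge1$ for which some online algorithm
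is $\alpha$-EF$k$ with probability at least $1-\delta$ on every input is
$\Theta(\log(n/\delta))$. The constant in the lower bound is independent of $\alpha$.
\end{corollary}

\begin{proof}
$\Like$ achieves this guarantee for $k=\lceil\frac2{1-\alpha}\ln(n(n-1)/\delta)\rceil$
\citep[Theorem~6.1]{cohen2026}. Conversely, Theorem~\ref{thm:lower} requires
$\lfloor n/2\rfloor2^{-4k-5}\le-\ln(1-\delta)\le2\delta$, so
$k\ge\frac14\log_2(\lfloor n/2\rfloor/\delta)-\frac32$.
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

Against an oblivious adversary, an online algorithm can keep additive envy polylogarithmic in the
number of agents, and can achieve exact EF$k$ with $k$ polylogarithmic in the numbers of agents
and scales. For every fixed approximation factor below one, the optimal $k$ is
$\Theta(\log(n/\delta))$.

Three questions remain. First, we do not know whether exact EF$k$ is possible with
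$k=O(\log(n/\delta))$, or even with a polylogarithmic bound that is independent of $R$. Second,
our lower bound uses widely separated values and says nothing about additive envy, which might
be bounded by a constant. Third, it would be valuable to have a polynomial-time algorithm with
comparable guarantees.

\clearpage
\appendix
\numberwithin{equation}{section}

\section{Omitted Proofs in Section~\ref{sec:envy}}

Throughout this appendix, let
\[
 N=n^2R,\qquad L=\lceil K_0\log_2N\rceil,\qquad \eta=4^{-L},
\]
where $K_0\ge2$ is an absolute constant fixed at the end of Appendix~\ref{app:bayes}. No constant
hidden in Appendices~\ref{app:ratio}--\ref{app:bayes} depends on $K_0$. There are fewer than $N$
tests, and we have $L\ge4$, $2^L\ge N^2$, and $n^2\eta\le2^{-L}$. Sums over $i,j$ range over
ordered pairs of distinct agents.

\subsection{Proof of Lemma~\ref{lem:rounding}}
\label{app:rounding}

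\begin{proof}
Suppose that all $x_{jt}$ are multiples of $2^{-P}$, and put $x^{(P)}=x$. Each good passes
through stages $p=P,\dots,1$. Stage $p$ turns $x^{(p)}$ into a probability vector $x^{(p-1)}$ of
multiples of $2^{-(p-1)}$, and $X=x^{(0)}$. Each stage runs its own independent copy of the
algorithm in \eqref{eq:subgaussian}. Its vectors lie in a direct sum with one component per
agent, and each component is the direct sum of the feature space and $\mathbb R^T$. Let
$\mathbf e_t$ be the $t$th unit vector of $\mathbb R^T$.

At stage $p$ for good $g_t$, an even number of entries are odd multiples of $2^{-p}$. Pair them
by a fixed rule. For a pair $(j,j')$, submit the vector equal to $\frac12(\varphi_{jt},\mathbf e_t)$
in component $j$, to $-\frac12(\varphi_{j't},\mathbf e_t)$ in component $j'$, and to zero
elsewhere. Its norm is at most one. On receiving the sign $\sigma$, add $\sigma2^{-p}$ to entry
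$j$ and subtract it from entry $j'$.

Condition on the randomness of stages $P,\dots,p+1$. This fixes $x^{(p)}$ and every vector
submitted at stage $p$. Let $W_j$ be component $j$ of their signed sum. For $b\in\mathbb R^T$,
let $b'$ agree with $b$ at the times when $j$ is paired and be zero elsewhere. Then
\[
 \sum_t(\langle a,\varphi_{jt}\rangle+b_t)\bigl(x^{(p-1)}_{jt}-x^{(p)}_{jt}\bigr)
 =2^{1-p}\langle(a,b'),W_j\rangle.
\]
A paired entry is at least $2^{-p}$, so $\|b'\|^2\le2^p\sum_tx^{(p)}_{jt}b_t^2$. By
\eqref{eq:subgaussian}, the exponential of the displayed sum has conditional expectation at most
$\exp(C_04^{-p}\|a\|^2+C_02^{-p}\sum_tx^{(p)}_{jt}b_t^2)$.

Now define $b^{(0)}=b$ and $b^{(p)}_t=b^{(p-1)}_t+C_02^{-p}(b^{(p-1)}_t)^2$, and let
$\Phi_p=\E\exp(\sum_t(\langle a,\varphi_{jt}\rangle+b^{(p)}_t)x^{(p)}_{jt})$. The preceding
bound, applied to $b^{(p-1)}$, gives $\Phi_{p-1}\le\exp(C_04^{-p}\|a\|^2)\Phi_p$. Hence
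$\Phi_0\le\exp(C_0\|a\|^2)\Phi_P$. If $|b_t|\le1/(4C_0)$, induction gives
$0\le b^{(p)}_t-b_t\le4C_0b_t^2(1-2^{-p})\le|b_t|$. Since $x^{(P)}=x$ is deterministic, the
lemma follows.
\end{proof}

\subsection{The Ratio Lemma}
\label{app:ratio}

Call $\omega=(\omega_{ij})_{i\ne j}$ a \emph{reference matrix} if its entries are at least $\eta$
and sum to at most $2$. It has a positive stationary vector $c$, unique up to scaling, with
$D(\omega,c)=0$. Its \emph{ratios} are $S_{ij}=c_i/c_j$. The equation $D(\omega,c)_j=0$ gives
$\eta c_i\le2c_j$, so $S_{ij}\le2/\eta$.

The next lemma shows that nearly stationary goods respect these ratios. The change $h$ in the
weights is charged only once, however many goods are considered.

\begin{lemma}
\label{lem:ratio}
Let $\omega$ be a reference matrix with ratios $S_{ij}$. Let $F$ be a set of at most $n^2$
indices. For $r\in F$, let $w^r$ be a nonnegative weight matrix and let $u^r\in[0,1]^n$. Put
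\[
 f_j=\Bigl(\eta^{2L}+\sum_{r\in F}(u^r_j)^L\Bigr)^{1/L},\qquad
 h_{ij}=\max_{r\in F}\Bigl(\sqrt{w^r_{ij}}-\sqrt{\omega_{ij}}\Bigr)^2,\qquad
 h=\sum_{i,j}h_{ij},
\]
where an empty maximum is zero. Then
\[
 \sum_{i,j}\omega_{ij}\bigl(\sqrt{f_i}-\sqrt{S_{ij}f_j}\bigr)^2
 =O\Bigl(L\sum_{r\in F}\|D(w^r,u^r)\|_1+L^2(h+\eta)\Bigr).
\]
\end{lemma}

\begin{proof}
Add an index $0$ with $w^0=\omega$ and $u^0=(\eta^2,\dots,\eta^2)$. Its imbalance has
$\ell_1$-norm at most $4\eta^2$. Below, $r$ ranges over $F\cup\{0\}$. Since $\eta^2\le f_j\le2$
and $S_{ij}\le2/\eta$, the numbers $\rho_j=\ln(f_j/c_j)$ lie in an interval of length
$\ln(4/\eta^3)\le5L$. Scale $c$ so that $\rho_j\in[L,6L]$ for all $j$. Set
\[
 \gamma^r_j=(u^r_j/f_j)^{L-1}\in[0,1],\qquad p^r_j=(u^r_j/f_j)^L.
\]
Each $p_j=(p_j^r)_r$ is a probability vector, and $\sum_ru^r_j\gamma^r_j=f_j$. We estimate
\[
 \Psi=\sum_{i,j}\omega_{ij}\sum_ru^r_i(\rho_i\gamma^r_i-\rho_j\gamma^r_j)
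\]
from both sides.

\paragraph{Lower bound on $\Psi$.}
For a pair $(i,j)$, write $x=\rho_j-\rho_i$, so that $S_{ij}f_j=f_ie^x$. Define
\[
 U_{ij}=f_i(e^x-1-x),\qquad V_{ij}=f_i-\sum_ru^r_i\gamma^r_j.
\]
Stationarity gives $\sum_i\omega_{ij}S_{ij}=\sum_l\omega_{jl}$ for every $j$, and hence
$\sum_{i,j}\omega_{ij}(S_{ij}f_j-f_i)=0$. Therefore
\begin{equation}
 \Psi=\sum_{i,j}\omega_{ij}\bigl(f_i(\rho_i-\rho_j)+\rho_jV_{ij}\bigr)
 =\sum_{i,j}\omega_{ij}(U_{ij}+\rho_jV_{ij}).
 \label{eq:psi}
\end{equation}
The elementary inequalities $e^x-1-x\ge(e^{x/2}-1)^2$ and $e^x-1-x\ge x^2/(2+|x|)$ give
\begin{equation}
 U_{ij}\ge\bigl(\sqrt{f_i}-\sqrt{S_{ij}f_j}\bigr)^2
 \quad\text{and}\quad
 U_{ij}\ge\frac{f_i(\rho_i-\rho_j)^2}{6L}.
 \label{eq:U}
\end{equation}
Next, $u^r_i\gamma^r_j=f_i(p^r_i)^{1/L}(p^r_j)^{1-1/L}$. By the weighted arithmetic--geometric
mean inequality, this is at most $f_i\bigl(\frac2L\sqrt{p^r_ip^r_j}+(1-\frac2L)p^r_j\bigr)$.
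Summing over $r$ and using Cauchy--Schwarz,
\begin{equation}
 V_{ij}\ge\frac{f_i}L\sum_r\Bigl(\sqrt{p^r_i}-\sqrt{p^r_j}\Bigr)^2
 \ge\frac{f_i}{4L}\|p_i-p_j\|_1^2.
 \label{eq:V}
\end{equation}
In particular, $\Psi$ is at least the sum that we wish to bound.

\paragraph{Upper bound on $\Psi$.}
Let $Y_{ij}=\sum_ru^r_i|\rho_i\gamma^r_i-\rho_j\gamma^r_j|$. The number
$u^r_i\gamma^r_j/f_i$ lies between $p^r_i$ and $p^r_j$, so
\[
 Y_{ij}\le f_i|\rho_i-\rho_j|+\rho_jf_i\|p_i-p_j\|_1.
\]
Thus $Y_{ij}=O(L)$, and \eqref{eq:U} and \eqref{eq:V} give
$Y_{ij}^2=O(L^2)(U_{ij}+\rho_jV_{ij})$. If we replace $\omega_{ij}$ by $w^r_{ij}$ in the
definition of $\Psi$, we obtain $\sum_r\sum_j\rho_j\gamma^r_jD(w^r,u^r)_j$. Since
$|w^r_{ij}-\omega_{ij}|\le2\sqrt{\omega_{ij}h_{ij}}+h_{ij}$, it follows that
\[
 \Psi\le6L\sum_r\|D(w^r,u^r)\|_1+\sum_{i,j}\bigl(2\sqrt{\omega_{ij}h_{ij}}+h_{ij}\bigr)Y_{ij}.
\]
Each term of the last sum is at most $\frac12\omega_{ij}(U_{ij}+\rho_jV_{ij})+O(L^2h_{ij})$. By
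\eqref{eq:psi}, that sum is at most $\Psi/2+O(L^2h)$. Rearranging proves the lemma.
\end{proof}

\subsection{Blocks of Small Posterior Change}
\label{app:blocks}

Fix the distribution in Proposition~\ref{prop:bayes}. Each $\mu_\tau(t)$ is a martingale, and
$\sum_\tau\mu_\tau(t)=1$. For an interval $B\subseteq[T]$, call $\tau$ \emph{steady on $B$} if it
is active at all times in $B$ or at none. Let $\mu^+_\tau(B)=\max_{t\in B}\mu_\tau(t)$. Let
$\mu^-_\tau(B)=\min_{t\in B}\mu_\tau(t)$ if $\tau$ is steady on $B$, and $\mu^-_\tau(B)=0$
otherwise. Define
\[
 h_\tau(B)=\Bigl(\sqrt{\mu^+_\tau(B)}-\sqrt{\mu^-_\tau(B)}\Bigr)^2,\qquad
 h(B)=\sum_\tau h_\tau(B).
\]
The function $h$ is zero on singletons and monotone under inclusion. For every $t'\in B$,
\begin{equation}
 \mu^+_\tau(B)\le2\mu^-_\tau(B)+2h_\tau(B),\qquad
 \sum_{i,j}\max_{t\in B}\Bigl(\sqrt{w_{ij}(t)}-\sqrt{w_{ij}(t')}\Bigr)^2\le h(B).
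 \label{eq:envelope}
\end{equation}
For the second inequality, suppose first that $i$ has a single label $s$ on $B$. Then the term
for $(i,j)$ is at most $h_{(i,j,s)}(B)$. Otherwise, that term is at most $\max_{t\in B}w_{ij}(t)$,
which is at most $\mu^+_\tau(B)=h_\tau(B)$ for some test $\tau=(i,j,s)$ that is not steady on $B$.

We form \emph{blocks} at levels $l=0,\dots,L$. Scan each block of level $l-1$, or $[T]$ when
$l=0$, from left to right. Start a new block of level $l$ whenever adding the current time to
the current block would make $h$ exceed $2^{-l}$. Whether a block starts at time $t$ depends only
on the first $t$ goods. We identify a block by its level and its first time.

\begin{lemma}
\label{lem:blocks}
The expected number of blocks of level $l$ is $O(2^lL)$.
\end{lemma}

\begin{proof}
We first show that a nonnegative martingale $M$ on a finite probability space and stopping times
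$t_1\le t_2\le T$ satisfy
\begin{equation}
 \E\Bigl(\max_{t_1\le t\le t_2}\sqrt{M_t}-\min_{t_1\le t\le t_2}\sqrt{M_t}\Bigr)^2
 \le8\,\E[M_{t_2}\ln M_{t_2}-M_{t_1}\ln M_{t_1}].
 \label{eq:maximal}
\end{equation}
The argument uses a process of the type introduced by \citet{azema1979}. By adding a constant
that tends to zero, we may assume that $M>0$. By conditioning on the history at $t_1$ and
scaling, we may assume that $M_{t_1}=1$. Let $Y_t$ be either the running maximum or the running
minimum of $M$ from time $t_1$, and let $Z_t=M_t\ln Y_t-Y_t+1$. For fixed $a>0$, the function
$y\mapsto a\ln y-y$ is largest at $y=a$. Since $Y_{t+1}\in\{Y_t,M_{t+1}\}$, we have
$Z_{t+1}\ge M_{t+1}\ln Y_t-Y_t+1$. Thus $Z$ is a submartingale starting at zero. The same fact,
with $y=\sqrt{Y_t}$, gives
\[
 Z_t\le2(M_t\ln M_t-M_t+1)-(\sqrt{Y_t}-1)^2.
\]
Hence $\E(\sqrt{Y_{t_2}}-1)^2\le2\E[M_{t_2}\ln M_{t_2}]$. Combining the bounds for the maximum
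and the minimum proves \eqref{eq:maximal}.

Let $n_l$ be the number of blocks of level $l$, with $n_{-1}=1$. Let $t_r$ be the first time of
the $r$th such block, or $T$ if there is none. These are stopping times. Put
$J_r=[t_r,t_{r+1}]$. If a block of level $l$ starts at $t_{r+1}$ but no block of level $l-1$
does, then $h(J_r)>2^{-l}$. Therefore $n_l\le n_{l-1}+2^l\sum_rh(J_r)$, and it suffices to show
that $\E\sum_rh(J_r)=O(L)$.

Apply \eqref{eq:maximal} to each $\mu_\tau$ on each $J_r$. The right-hand sides telescope, and
the entropy of the posterior lies in $[0,\ln N]$. The terms $h_\tau(J_r)$ with $\tau$ steady on
$J_r$ thus have expected sum at most $8\ln N$. Since labels are nondecreasing, each test fails to
be steady on at most two of the intervals, and it contributes at most $\max_t\mu_\tau(t)$ to
each. Finally, \eqref{eq:maximal} on $[1,T]$ gives $\E\sum_\tau\max_t\mu_\tau(t)\le2+16\ln N$.
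\end{proof}

\subsection{Proof of Proposition~\ref{prop:bayes}}
\label{app:bayes}

\begin{proof}
On prefixes of probability zero, use the uniform fractional allocation and zero features.
Elsewhere, use \eqref{eq:trade}. The drift is then given by \eqref{eq:drift}, and it remains to
choose the features and bound the rounding costs.

\paragraph{The features.}
For a block $B$ with first time $t_B$, let $\omega^B_{ij}=w_{ij}(t_B)+\eta$. This is a reference
matrix, and we write $S^B_{ij}$ for its ratios. If $u_{jt}>0$, let $z_{jt}$ be its scale and let
$\bar u_{jt}=u_{jt}/z_{jt}\in(1/2,1]$. If $u_{jt}=0$, put $z_{jt}=1$ and $\bar u_{jt}=0$. Below,
$z$ ranges over powers of two that are at most one. When $B$ is the block of level $L$
containing $t$, define the \emph{prediction error}
\[
 \eps_{ijt}=u_{it}-\bar u_{jt}\min\{2,z_{jt}S^B_{ij}\}.
\]
The subtracted term is at most $2$. It either equals $S^B_{ij}u_{jt}$ or lies between $1$ and
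$S^B_{ij}u_{jt}$. Since $u_{it}\le1$ and $(1+\sqrt2)^2<6$, we have
\begin{equation}
 |\eps_{ijt}|\le2\quad\text{and}\quad
 \eps_{ijt}^2\le6\Bigl(\sqrt{u_{it}}-\sqrt{S^B_{ij}u_{jt}}\Bigr)^2.
 \label{eq:error}
\end{equation}
Call the error \emph{large} if $|\eps_{ijt}|>1/\sqrt n$. Let $\varphi_{jt}$ be one half of the
direct sum of the following four vectors, whose unlisted coordinates are zero:
\begin{enumerate}
\item $u_{jt}$ in coordinate $s_{jt}$;
\item $u_{it}/\sqrt n$ in coordinate $(i,s_{it})$, for every agent $i$;
\item $\bar u_{jt}/\sqrt{L+1}$ in coordinate $(B,z_{jt})$, for each of the $L+1$ blocks $B$
containing $t$;
\item $\eps_{ijt}$ in coordinate $(i,s_{it})$, for every $i\ne j$ whose error is not large.
\end{enumerate}
Each has norm at most one and depends only on the first $t$ goods. For $\tau=(i,j,s)$, part (i)
gives $\Gamma_i(y^\tau)\le4$, and part (ii) gives $\Gamma_j(y^\tau)\le4n$.

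Put $\zeta=1/(nN)$, and call $\tau$ \emph{regular} on an input if $\mu_\tau(t)>\zeta$ for all
$t$. Conditioning on the history at the first time with $\mu_\tau(t)\le\zeta$ shows that
$\Prb[\tau^*=\tau\text{ and }\tau\text{ is not regular}]\le\zeta$. Hence $\tau^*$ fails to be
regular with probability at most $1/n$, and this event contributes at most $4$ to
$\E[\Gamma_{j^*}(y^{\tau^*})]$.

\paragraph{Representing a regular test.}
For a test $\tau=(i,j,s)$ and a block $B$, define
\[
 \pi_\tau(B,z)=\one\{\tau\text{ is active at }t_B\}\min\{2,zS^B_{ij}\},\qquad
 \Delta_\tau(B,z)=\pi_\tau(B,z)-\pi_\tau(B',z).
\]
Here $B'$ is the parent of $B$, and the last term is zero when $B$ has level $0$. Since ratios
are at most $2/\eta$,
\begin{equation}
 \sum_z\Delta_\tau(B,z)^2=O(L).
 \label{eq:crude}
\end{equation}
Let $\nu_j(B,z)=\min\{1,\frac1n|\{t\in B:u_{jt}\in(z/2,z]\}|\}$.

A regular test is steady on every block of level $L$, because $\zeta\ge2^{-L}$. Telescoping
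therefore gives
\[
 y^\tau_t=\bar u_{jt}\sum_{B\ni t}\Delta_\tau(B,z_{jt})+\one\{s_{it}=s\}\,\eps_{ijt}.
\]
Choose $a$ to have entry $2\sqrt{L+1}\,\Delta_\tau(B,z)$ in each coordinate $(B,z)$ with
$\nu_j(B,z)=1$, entry $2$ in coordinate $(i,s)$ of part (iv), and zero elsewhere. The remainder
$b_t$ consists of the terms with $\nu_j(B,z_{jt})<1$ and of the error term when the error is
large. The blocks containing $t$ are nested, so the terms of the first kind come from
consecutive levels. They telescope to a number in $[-2,2]$, and hence $|b_t|\le4$. Applying
Cauchy--Schwarz to $b_t$ yields
\begin{equation}
 \Gamma_j(y^\tau)\le4+4(L+1)\sum_{B,z}\nu_j(B,z)\Delta_\tau(B,z)^2
 +\frac2n\sum_{t:\,s_{it}=s}\eps_{ijt}^2\one\{\eps_{ijt}\text{ is large},\ w_{ij}(t)>\zeta\}.
 \label{eq:gamma}
\end{equation}
The right-hand side is defined and nonnegative for every test. We bound its expectation at
$\tau=\tau^*$, using the identity $\E[Z_{\tau^*}]=\E\sum_\tau\mu_\tau(t)Z_\tau$ for quantities
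$Z_\tau$ determined by the first $t$ goods.

\paragraph{The sum over blocks.}
Write $\nu_j(B,z)$ as a sum of terms $1/n$, one for each of the first $n$ times $t\in B$ with
$u_{jt}\in(z/2,z]$. At such a time, $\Delta_\tau(B,z)$ is already determined. The first sum in
\eqref{eq:gamma} thus has expectation at most $\E\sum_B\cost(B)$, where
\[
 \cost(B)=\sum_{\tau=(i,j,s)}\mu^+_\tau(B)\sum_z\nu_j(B,z)\Delta_\tau(B,z)^2.
\]
We claim that every block $B$ of level $l$ satisfies
\begin{equation}
 \cost(B)=O\Bigl(\frac Ln\sum_{t\in B}\|D_t\|_1+L^22^{-l}\Bigr).
 \label{eq:block-cost}
\end{equation}
For $l=0$, this follows from \eqref{eq:crude}, since \eqref{eq:envelope} gives
$\sum_\tau\mu^+_\tau(B)\le4$.

For $l\ge1$, use $\mu^+_\tau(B)\le2\mu^-_\tau(B')+2h_\tau(B')$. By \eqref{eq:crude}, the terms
$h_\tau(B')$ contribute $O(L2^{-l})$. A term $\mu^-_\tau(B')$ contributes only if $\tau$ is active
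throughout $B'$. Each pair $(i,j)$ has at most one such test. For this test,
$\mu^-_\tau(B')\le\min\{\omega^B_{ij},\omega^{B'}_{ij}\}$ and
$\Delta_\tau(B,z)^2\le8z\bigl((S^B_{ij})^{1/2}-(S^{B'}_{ij})^{1/2}\bigr)^2$. It remains to bound
\begin{equation}
 \sum_{i,j}\min\{\omega^B_{ij},\omega^{B'}_{ij}\}
 \Bigl(\sqrt{S^B_{ij}}-\sqrt{S^{B'}_{ij}}\Bigr)^2\sum_zz\,\nu_j(B,z).
 \label{eq:remaining}
\end{equation}

For each agent $j$, mark $n$ times in $B$ with the largest values $u_{jt}$, or all of $B$ if
$|B|<n$. Form $F$ by keeping each marked time independently with probability $1/n$, so that
$|F|\le n^2$. Define $f$ as in Lemma~\ref{lem:ratio} from the value vectors at the times in $F$.
At least $n\nu_j(B,z)$ marked times have $u_{jt}>z/2$. Hence
$\Prb_F[f_j>z/2]\ge1-e^{-\nu_j(B,z)}\ge\nu_j(B,z)/2$, and
\[
 \sum_zz\,\nu_j(B,z)\le2\,\E_F\sum_{z<2f_j}z\le8\,\E_F[f_j].
\]
Moreover,
\[
 f_j\Bigl(\sqrt{S^B_{ij}}-\sqrt{S^{B'}_{ij}}\Bigr)^2
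 \le2\Bigl(\sqrt{f_i}-\sqrt{S^B_{ij}f_j}\Bigr)^2+2\Bigl(\sqrt{f_i}-\sqrt{S^{B'}_{ij}f_j}\Bigr)^2.
\]
Apply Lemma~\ref{lem:ratio} with the matrices $w(t)$ for $t\in F$, once with $\omega^B$ and once
with $\omega^{B'}$. In both cases, \eqref{eq:envelope} shows that its parameter $h$ is at most
$2h(B')+2n^2\eta=O(2^{-l})$. Since $\E_F\sum_{t\in F}\|D_t\|_1\le\frac1n\sum_{t\in B}\|D_t\|_1$,
the sum \eqref{eq:remaining} is bounded as in \eqref{eq:block-cost}. This proves the claim.

By \eqref{eq:block-cost} and Lemma~\ref{lem:blocks}, each level has expected total cost
$O(LG+L^3)$. The second term of \eqref{eq:gamma} therefore has expectation $O(L^3G+L^5)$.

\paragraph{The large errors.}
Fix $t$, and let $B$ be the block of level $L$ containing it. Apply Lemma~\ref{lem:ratio} with
$\omega^B$ and $F=\{t\}$, so that $h=O(2^{-L})$. Here $0\le f_j-u_{jt}\le\eta^2$, and
$S^B_{ij}\le2/\eta$. Replacing $f$ by $(u_{jt})_j$ thus changes each square root in the
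conclusion by at most $\sqrt{2\eta}$. Using \eqref{eq:error} and
$w_{ij}(t)\le2\omega^B_{ij}+2h_{ij}$, we obtain
\[
 \sum_{i,j}w_{ij}(t)\eps_{ijt}^2\le C_1\bigl(L\|D_t\|_1+L^22^{-L}\bigr)
\]
for an absolute constant $C_1$. Fix $K_0$ large enough that $C_1L^22^{-L}\le\zeta/(2n)$ for all
$n$ and $R$. Let $Q_t$ be the part of the left-hand side coming from pairs with a large error
and $w_{ij}(t)>\zeta$. Either $Q_t=0$ or $Q_t>\zeta/n$. In both cases,
$Q_t\le2C_1L\|D_t\|_1$. The last term of \eqref{eq:gamma} therefore has expectation
$\frac2n\E\sum_tQ_t=O(LG)$.

Altogether, the expected rounding cost is $O(L^3G+L^5)$. Since $K_0$ is now fixed,
$L=\Theta(\log(nR))$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:labeled}}
\label{app:labeled}

\begin{proof}
We first treat a finite set $\calI$ of inputs, and then pass to a limit.

\paragraph{One plan for all inputs and tests.}
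Define the \emph{payoff} of a plan on an input and a test $\tau=(i,j,s)$ to be
$\Drift_\tau+\kappa(\Gamma_i(y^\tau)+\Gamma_j(y^\tau))$. By Proposition~\ref{prop:bayes}, we can
choose $\kappa=\Theta(L^{-3})$ and $K=O(L^2)$, independently of $\calI$, so that every
distribution admits a plan with expected payoff at most $K$.

Two plans $(x,\varphi)$ and $(x',\varphi')$ can be mixed with weights $p$ and $1-p$. Use the
fractional allocation $px+(1-p)x'$ and the features $(\sqrt p\,\varphi,\sqrt{1-p}\,\varphi')$.
Representations $(a,b)$ and $(a',b')$ of the same sequence combine into the vector
$(\sqrt p\,a,\sqrt{1-p}\,a')$ and the remainder $pb+(1-p)b'$. The payoff of the mixed plan is
therefore at most the mixture of the payoffs. Consequently, the vectors indexed by inputs and
tests that dominate the payoffs of some plan form a convex set.

Suppose that this set contained no vector with all coordinates below $K+1$. A separating
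hyperplane would then give a distribution under which every plan has expected payoff at least
$K+1$, a contradiction. Hence some plan has all payoffs below $K+1$. These inequalities and the
bounds on $x_{jt}$ are strict, so we may take the $x_{jt}$ to be dyadic.

\paragraph{Rounding.}
Round this plan by Lemma~\ref{lem:rounding}. Let
$\Lambda=\max\{32C_0,\,16C_0/\kappa,\,2K+4\}=O(L^3)$ and $\lambda=1/\Lambda$. Apply the lemma to
$\pm2\lambda$ times an optimal representation of $y^\tau$. Since $x_{lt}\le2/n$, for
$l\in\{i,j\}$ we get
\[
 \E\exp\Bigl(\pm2\lambda\sum_ty^\tau_t(X_{lt}-x_{lt})\Bigr)
 \le\exp\bigl(32C_0\lambda^2\Gamma_l(y^\tau)\bigr).
\]
By Cauchy--Schwarz,
\begin{equation}
 \E\exp(\lambda\,\Envy_\tau)
 \le\exp\bigl(\lambda\,\Drift_\tau+16C_0\lambda^2(\Gamma_i(y^\tau)+\Gamma_j(y^\tau))\bigr)
 \le\exp(\lambda(K+1)).
 \label{eq:finite}
\end{equation}
For (ii), take $\lambda_0=1/(800C_0)$ and apply the lemma with $a=0$ and the sequence
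$\lambda_0b$. The resulting exponent is
$\lambda_0\sum_tb_tx_{jt}+4C_0\lambda_0^2\sum_tx_{jt}b_t^2$, which is at most
$\frac{\lambda_0}n\sum_t(b_t+|b_t|/50)$.

\paragraph{Arbitrary values and lengths.}
Round each $u_{it}$ down to a multiple of $2^{-t}$. This changes $\Envy_\tau$ by at most one. For
each $T$, there are finitely many rounded inputs of length $T$, so some algorithm satisfies
\eqref{eq:finite} and (ii) on all of them. It also does so on shorter inputs, as we see by
appending goods of value zero with $b_t=0$.

Let $p_T(A\mid I)$ be the probability that this algorithm allocates a rounded input $I$ of length
at most $T$ according to $A$. There are countably many pairs $(I,A)$, so all these numbers
converge along one subsequence of values of $T$. The limits are consistent: summing over the
recipient of the last good gives the probability for the preceding prefix. They therefore define
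an online algorithm, which draws each recipient from the corresponding conditional distribution.
Inequalities \eqref{eq:finite} and (ii) are linear in finitely many of these probabilities, and
so hold in the limit. For the original values, $\E\exp(\Envy_\tau/\Lambda)\le e^{(K+2)/\Lambda}<2$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:efk}}
\label{app:efk}

\subsection{A Known Number of Scales}

\begin{lemma}
\label{lem:known}
Given $n$, $R$, and $\delta$, some online algorithm returns an EF$k$ allocation with probability
at least $1-\delta$ on every input with at most $R$ scales, where
$k=O(\log^3(nR)\log(n/\delta))$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\lambda_0$ be as in Theorem~\ref{thm:labeled}, and set
\[
 \delta'=\frac\delta{5n^2},\qquad
 k_0=\bigl\lceil100(\Lambda+1/\lambda_0)\ln(2/\delta')\bigr\rceil,\qquad M=nk_0.
\]
Let $\theta_{it}$ be the scale of the $M$th largest of $v_i(g_1),\dots,v_i(g_t)$, or zero if fewer
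than $M$ of these values are positive. Let $u_{it}=\min\{1,v_i(g_t)/\theta_{it}\}$, with
$u_{it}=0$ when $\theta_{it}=0$. Let $s_{it}$ be the number of distinct positive numbers among
$\theta_{i1},\dots,\theta_{it}$, or $1$ if there are none. This defines a labeled input, on which
we run the algorithm of Theorem~\ref{thm:labeled}.

By part (ii) of that theorem and Markov's inequality, every agent $l$ and every
$b\in[-1,1]^m$ with $\|b\|_1\le M$ satisfy
\begin{equation}
 \sum_tb_tX_{lt}\le\frac1n\sum_tb_t+\frac{k_0}{25}
 \quad\text{except with probability }\delta'.
 \label{eq:spread}
\end{equation}
Fix $i\ne j$, and let $H$ consist of the $\min\{M,m\}$ goods most valuable to $i$. Applying
\eqref{eq:spread} to the indicator of $H$ and to its negative gives
$\bigl||A_j\cap H|-|H|/n\bigr|\le k_0/25$. In particular, $|A_j\cap H|\le2k_0$. We show that
$v_i(A_j\setminus H)\le v_i(A_i)$. Put $\theta=\theta_{im}$. If $\theta=0$, then $H$ contains
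every good that $i$ values positively, and we are done.

Suppose that $\theta>0$, and define the additive valuation $\tilde v$ by
$\tilde v(g)=\min\{1,v_i(g)/\theta\}$. Write
\[
 \tilde v(g_t)=\frac{\theta_{it}}\theta u_{it}+d_t.
\]
The contribution of the first term to $\tilde v(A_j)-\tilde v(A_i)$ is a linear combination of
the variables $\Envy_{(i,j,s)}$. Its coefficients are distinct powers of two that are at most one,
so they sum to at most $2$. By Theorem~\ref{thm:labeled}(i), convexity, and Markov's inequality,
this contribution is at most $2\Lambda\ln(2/\delta')\le k_0/50$ except with probability $\delta'$.

For the second term, $d_t\in[0,1]$, and $\theta d_t$ is the length of the set of $y\in[0,\theta)$
with $\theta_{it}\le y<v_i(g_t)$. Each $y$ belongs to fewer than $M$ of these sets, since the
$M$th such good would raise the threshold above $y$. Hence $\sum_td_t\le M$. Applying
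\eqref{eq:spread} to $d$ for agent $j$ and to $-d$ for agent $i$ bounds the second contribution
by $2k_0/25$. Thus $\tilde v(A_j)-\tilde v(A_i)\le k_0/10$.

Now $|H|=M$, and every good in $H$ has $\tilde v(g)>1/2$. Hence
$\tilde v(A_j\cap H)\ge12k_0/25>k_0/10$. Every good outside $H$ is worth at most $\theta$ to $i$,
so
\[
 v_i(A_j\setminus H)=\theta\,\tilde v(A_j\setminus H)\le\theta\,\tilde v(A_i)\le v_i(A_i).
\]
We excluded at most five events of probability $\delta'$ for each pair. A union bound proves the
lemma with $k=2k_0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:efk} and Corollary~\ref{cor:prefixes}}

Both proofs split the input into phases and run Lemma~\ref{lem:known} afresh in each phase. If
phase $p$ is allocated in an EF$k_p$ manner, then the combined allocation is EF$k$ for
$k=\sum_pk_p$, by additivity. Let $R_p=n^{2^p}$ for $p\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:efk}]
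Put $g_t$ in phase $p$, where $p$ is the least index such that $g_1,\dots,g_t$ has at most $R_p$
scales. The phases depend only on the input. In phase $p$, use the parameters $R_p$ and
$\delta/2^{p+1}$. All phases succeed with probability at least $1-\delta$. The last phase has
$R_p\le(nR)^2$, and the numbers $\log(nR_p)$ grow geometrically. Hence
$\sum_pk_p=O(\log^3(nR)\log(nR/\delta))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prefixes}]
Put $g_t$ in phase $p$, where $p$ is the least index with $t\le R_p$. This phase has at most
$R_p$ goods, and hence at most $R_p$ scales. Use the parameters $R_p$ and
$\delta/(2^{p+1}R_p)$. The algorithm does not know the number of goods, so
Lemma~\ref{lem:known} applies to every prefix of every phase. By a union bound, all these
prefixes succeed with probability at least $1-\delta$. The phase containing $g_t$ has
$R_p\le(nt)^2$, and summing as before gives the bound on $k_t$.
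\end{proof}

\section{Omitted Proofs in Section~\ref{sec:lower}}
\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=2(n+1)k+1$ and $K=2m/\alpha$. Before the run, draw independent fair bits $\beta_{it}$ for
$i\in[n]$ and $t\in[m]$. Call $g_t$ \emph{important} to $i$ if $\beta_{it}=1$. Set
\[
 v_i(g_t)=K^{\xi_{it}-2^m},\qquad\text{where}\quad
 \xi_{it}=\sum_{r<t}(1-2\beta_{ir})2^{m-r}.
\]
All values lie in $(0,1]$. For $r<t$, the difference $\xi_{it}-\xi_{ir}$ is a nonzero integer
with the sign of $1-2\beta_{ir}$. Thus a good that is important to $i$ is worth at least $K$ times
as much to her as any later good, and at least $K$ times as much as any earlier unimportant good.

\paragraph{A permanent violation.}
Suppose that at some time an agent $j\ne i$ holds $k+1$ goods important to $i$, while $i$ holds
none. Let $a$ be the smallest value of these goods to $i$. Every good in $i$'s final bundle is
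unimportant to her or arrives after all of them, so $v_i(A_i)\le ma/K<\alpha a$. After any $k$
goods are removed from $A_j$, it is still worth at least $a$ to $i$. The final allocation is
therefore not $\alpha$-EF$k$.

\paragraph{The probability of a violation.}
Fix a deterministic algorithm, and form $\lfloor n/2\rfloor$ disjoint pairs of agents. The
recipient of $g_t$ depends only on the bits with time index less than $t$. We may thus generate
the bits as follows, without changing their distribution. Each paired agent has three
independent sequences of fair bits. Once $g_t$ has been allocated, she takes as $\beta_{it}$ the
next unused bit of her first sequence if she received it, of her second sequence if her partner
did, and of her third sequence otherwise. An unpaired agent uses fresh bits.

Call a pair $\{i,i'\}$ with $i<i'$ \emph{bad} if all of the following hold:
\begin{enumerate}
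\item the first sequences of both agents begin with $k+1$ zeros;
\item the second sequences of both agents begin with $k+1$ ones;
\item more than $nk$ of the first $2nk+1$ bits in the third sequence of $i$ are ones.
\end{enumerate}
The pairs are bad independently, each with probability $2^{-4(k+1)}\cdot\frac12=2^{-4k-5}$.

Consider a bad pair. If one of its members receives $k+1$ goods, consider the first time this
happens. These goods are all important to the other member, who holds at most $k$ goods, none of
them important to her. This is a permanent violation. Otherwise, agent $i$ never receives an
important good, and at least $m-2k=2nk+1$ goods go to agents outside the pair. More than $nk$ of
these goods are important to $i$, so some bundle contains $k+1$ of them. This is again a
permanent violation.

The allocation is therefore $\alpha$-EF$k$ with probability at most
$(1-2^{-4k-5})^{\lfloor n/2\rfloor}\le\exp(-\lfloor n/2\rfloor2^{-4k-5})$. A randomized
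algorithm is a mixture of deterministic ones, so it obeys the same bound on the random input,
and hence on at least one fixed input.
\end{proof}

\end{document}
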